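# Ordering for Tomorrow: Lost-Sales Inventory Control Is EXP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shop faces independent random demands whose distributions repeat with the seasons. Unmet demand is lost, costs are linear, and orders take $L$ periods to arrive. We study the complexity of deciding whether a given order minimises the expected discounted cost. For $L=0$ this problem is in PSPACE. For every $L\ge1$, and every choice of cost rates and discount factor, we prove that it is EXP-complete. Hence no polynomial-time algorithm computes optimal orders, even for $L=1$, where the problem is a convex dynamic program in one variable. Moreover, optimal policies have no polynomial-size description unless PSPACE = EXP.

## 1 Introduction

Deciding how much to keep in stock is one of the oldest problems of operations research. Consider a shop that sells one product. Every unit left on the shelf overnight incurs a fee, every customer who finds the shelf empty is lost, and the distribution of demand depends on the day of the year. The first question is:

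> (I) *If the supplier delivers at once, how much should the shop order today?*

Its answer has a simple form. Each day has a target level, and the shop fills the shelf up to that level [9, 18]. Suppliers, however, need time:

> (II) *If the supplier delivers tomorrow, how much should the shop order today?*

This is the *lost-sales model with a lead time*. Karlin and Scarf [10] showed in 1958 that target levels are no longer optimal for it. The search for a replacement has continued ever since, which suggests a further question:

> (III) *Is there a short rule that answers (II) for every day and every stock level?*

Two natural approaches leave these questions unresolved. The first is to tabulate the optimal cost for all stock levels. Since quantities are written in binary, this takes exponential time. The second is to exploit that the optimal cost is convex in the stock level [10, 19]. Convexity yields good approximations, but the convex function may have exponentially many linear pieces, and nothing in its shape says how to find the relevant one.

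The difficulty of the model is usually attributed to long lead times, which make the state high-dimensional [4, 17]. In (II), however, the state is a single number.

**Our contribution.** We determine the complexity of the lost-sales model with seasonal demand for every positive lead time. Deciding whether an order is optimal is

- in PSPACE if the lead time is zero; and
- EXP-complete for each fixed positive lead time, whatever the cost rates and the discount factor.

So (II) cannot be answered in polynomial time, and this conclusion needs no unproved assumption. The answer to (III) is negative unless PSPACE = EXP.

**Related Work.** Our starting point is the work of Haase and Kiefer [5] on Markov decision processes with a budget. We use three of its ideas:

- The opponent in a countdown game [8] is replaced by a random move, so that winning means that a probability of failure vanishes.
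- A side transition with a tuned probability creates an incentive of prescribed size. Here that transition is a demand that empties the shelf.
- Upper bounds follow from probabilistic polynomial space.

In [5] the reduction may choose the control graph and the actions. Here it may only choose independent demand distributions, and every value function is convex. Running a game under these restrictions is the new part.

Halman et al. [6] proved #P-hardness, and gave an approximation scheme, for finite-horizon inventory control with independent discrete demands; see also [7]. Their lower bound does not depend on a lead time, and we know of no stronger published bound for lost sales. Structural results appear in [10, 12, 19]. Approximation algorithms are known for fixed lead times [2] and for arbitrary ones [11], and constant orders are asymptotically optimal for long lead times [4, 17].

EXP-hardness is known for controlling queueing networks [13] and for choosing the first action in a Markov decision process with a binary horizon [1]. Fearnley et al. [3] store truth tables in one-dimensional value functions to prove PSPACE-hardness of priced timed games. Our encoding is similar in spirit. We also use two classical facts: infimal convolution merges the slopes of convex functions, and the perfect shuffle rotates binary addresses [16].

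## 2 Preliminaries

We write $\mathbb N=\{0,1,\dots\}$, $t^+=\max(t,0)$ and $[0,W)=\{0,\dots,W-1\}$. The bracket $[\cdot]$ is $1$ if the enclosed condition holds and $0$ otherwise.

**Inventory Systems.** An *inventory system* consists of a lead time $L\in\mathbb N$, rational cost rates $h,p>0$, a rational discount factor $0<\gamma<1$, and finitely supported distributions $\mu_1,\dots,\mu_P$ on $\mathbb N$, the *seasons*. The lead time is written in unary. Each season is a list of demands with their rational probabilities, all in binary.

In period $t=1,2,\dots$ an order $q_t\in\mathbb N$ is placed and the order $q_{t-L}$ arrives, where $q_t=0$ for $t\le0$. Then a demand $D$ is drawn independently from $\mu_t$, with indices taken modulo $P$. If $x$ is the stock after the arrival, the period costs
$$\gamma^{t-1}\bigl(h(x-D)^++p(D-x)^+\bigr),$$
and $(x-D)^+$ units are carried over. A *policy* chooses each order from the earlier demands. It is *optimal* if it minimises the expected total cost.

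**The order problem.** Given an inventory system, an initial stock and a number $q$, the *order problem* asks whether some optimal policy has $q_1=q$.

Let $M$ be the largest demand. It never pays to raise stock plus outstanding orders above $(L+1)M$, see App. A. So the system is a Markov decision process of exponential size, which linear programming solves [14].

**Proposition 1.** *The order problem is in EXP.*

**Marginal costs.** For $L=1$, a period with demand $D\sim\nu$ turns tomorrow's cost function $V:\mathbb N\to\mathbb R$ into today's:
$$(\mathcal T_\nu V)(x)=\min_{q\in\mathbb N}\ \mathbb E\bigl[h(x-D)^++p(D-x)^++\gamma V\bigl((x-D)^++q\bigr)\bigr].$$
The *marginal costs* of $V$ are the numbers $\Delta V(x)=V(x+1)-V(x)$.

**Countdown Games.** A *countdown game* has a finite set $S$ of states, transitions $s\xrightarrow{k}r$ labelled with positive integers in binary, and an initial configuration $(s_0,c_0)\in S\times\mathbb N$. In configuration $(s,c)$ with $c>0$, Player 1 picks a label $k\le c$ of a transition leaving $s$, and loses if there is none. Player 2 picks $r$ with $s\xrightarrow{k}r$, and play continues in $(r,c-k)$. Player 1 wins when the counter reaches $0$. Deciding the winner is EXP-complete [8].

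## 3 Zero Lead Time

Optimal orders can be found in polynomial space whenever optimal policies are short to write down. Call a class of instances *succinct* if each has an optimal policy that a polynomial-size Boolean circuit computes from the season, the stock and the outstanding orders.

**Proposition 2.** *On a succinct class, the order problem can be decided in polynomial space.*

The proof, in App. B, enumerates circuits and compares their costs by random simulation. For $L=0$, one target level per season describes an optimal policy, so we obtain:

**Corollary 3.** *For $L=0$ the order problem is in PSPACE.*

## 4 Positive Lead Times

**Theorem 4.** *Fix $L\ge1$ and rationals $h,p>0$ and $0<\gamma<1$. The order problem is EXP-complete under polynomial-time many-one reductions. It remains EXP-hard under the promise that the optimal first order is unique and equals $q$ or $q-1$.*

We outline the proof here and give it in full in App. C. The general case reduces to $L=1$. Scaling both cost rates does not change optimal orders, so we assume $h+p=1$.

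**A period that sorts.** Let the demand be $0$ with probability $p$ and $H$ with probability $h$. For every stock $x\le H$ the expected immediate cost is $hpH$. The order therefore minimises $pV(x+q)+hV(q)$. If $V$ is convex, today's first $H$ marginal costs turn out to be the smallest of the numbers $\gamma\,\varphi(\Delta V(y))$, *in sorted order*, where
$$\varphi(t):=\max(pt,\,-ht).$$

For example, let $h=p$ and let tomorrow's marginal costs be $-5,-1,2,4,9,9,\dots$. Then today's begin with a multiple of $1,2,4,5$. A single order has compared the negative marginal costs with the positive ones. We use such comparisons to make the moves of Player 1.

**Lists.** A *list* is a finite non-decreasing sequence $a=(a_0,\dots,a_{W-1})$ of non-negative reals. A function $V$ *displays $a$ at scale $u>0$* if $\Delta V$ is non-decreasing and $\Delta V(x)=a_x/u$ for all $x<W$. Such a function also displays every prefix of $a$, and it displays $wa$ at scale $wu$.

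A *program* is a sequence of distributions $\nu_1,\dots,\nu_k$, read backwards in time: it maps $V$ to $\mathcal T_{\nu_k}\cdots\mathcal T_{\nu_1}V$. The reduction will not know the displayed list. It knows only the length, the scale and a bound on the entries.

**Proposition 5.** *Let $V$ display a list $a$ of length $W$, with entries at most $R$, at scale $u\ge R/(hp)$. For each list below there is a program of at most three periods, independent of $a$, whose result displays that list.*

- *(a) **Pad:** $d$ zeros followed by $a$.*
- *(b) **Fold** at $\theta$, where $0\le\theta\le R$: the numbers $\varphi(a_x-\theta)$, sorted.*
- *(c) **Reflect:** the numbers $R-\sum_jw_ja_{x+s_j}$ for $x=W'-1,\dots,0$. Here $w_j\ge0$, $\sum_jw_j=1$ and $0\le s_j\le W-W'$.*

*The new scale lies between $u$ and $Cu$, where $C=2/(\gamma^3p^2h)$. It is an affine function of $u$ and does not depend on the $w_j$.*

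**Routines.** A *routine* is a sequence of these three operations, truncations to a prefix, and rescalings by factors $w\ge1$. Its *height* is the largest bound $R$ it uses. Its *loss* is the product of its rescaling factors and of one factor $C$ for each operation of Prop. 5.

Scales never decrease along a routine. So if the initial scale is at least $\text{height}/(hp)$, every step is applicable, and the scale grows by a factor of at most the loss. Since successive scales are related by affine maps, the corresponding program can be written down in polynomial time.

For a list $a$ of length $W$ with bound $R$, define $\bar a:\mathbb Z\to\mathbb R$ by extending $a$ with $0$ on the left and with $R$ on the right.

**Proposition 6.** *Routines producing the following lists from $a$ can be computed in polynomial time.*

- *(a) **Filter:** $x\mapsto\kappa+\sum_jw_j\,\bar a(x-d_j)$ on $[0,W')$, for weights $w_j\ge0$ and shifts $d_j\in\mathbb Z$, provided the result is non-negative.*
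- *(b) **Staircase:** $x\mapsto a_x+\kappa\,|\{y\in I:y\le x\}|$, for $\kappa\ge0$ and an arithmetic progression $I\subseteq[0,W)$. The loss depends on neither $\kappa$ nor $R$.*
- *(c) **Merge:** the sorted union of $1+A$ and $1+B$, provided $a$ is $A$ followed by $E+B$, where $E$ is known and $A,B$ are lists of equal length with entries at most $E$.*

**Tables.** Winning positions do not form a monotone sequence, so we hide them in a steep ramp. A *table* is a function $f$ on $[0,W)$ with values between $0$ and a known bound $\beta$. We extend it by $0$ outside $[0,W)$. The list $x\mapsto Kx+f(x)$ *carries $f$ with slope $K$*, for any known $K>\beta$.

A *pattern* is a function given by a partition of its domain into intervals and, on each interval, a periodic function with one period written out in full.

**Proposition 7.** *Routines that turn a list carrying $f$ into a list carrying the following tables can be computed in polynomial time.*

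- *(a) $x\mapsto g(x)+\sum_jw_jf(x-d_j)$ on $[0,W')$, for a pattern $g$ and weights $w_j\ge0$, provided the result is non-negative.*
- *(b) $x\mapsto\min(f(x),f(x+W/2))$ on $[0,W/2)$, if $W=2^n\ge2$. This routine begins by merging the two halves of the list.*

**Playing the game.** We index a table by the configurations of a countdown game. By Prop. 7(a) we can average over the replies of Player 2, and by Prop. 7(b) we can minimise over the moves of Player 1. One pass through the seasons performs one such update and restores the original slope and scale. The optimal cost function therefore displays a fixed point of the update, which vanishes exactly where Player 1 wins.

The positive entries can be doubly exponentially small. To detect them, we let the table generate an even smaller positive reference value. One of the sorting periods compares this value with the entry for $(s_0,c_0)$, and the optimal order in that period reveals the winner.

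Combining Thm. 4 with the time hierarchy theorem and Prop. 2 answers (II) and (III):

**Corollary 8.** *Fix $L\ge1$, $h$, $p$ and $\gamma$. No polynomial-time algorithm computes an optimal first order for all instances. Unless PSPACE = EXP, these instances do not form a succinct class.*

## 5 Conclusions and Open Problems

We have shown that a delay of one period makes lost-sales inventory control with seasonal demand EXP-complete. The proof needs no fixed ordering costs, capacities, correlated demands or high-dimensional states.

The theorem concerns exact optimality with binary quantities. The two candidate orders differ in cost by a tiny amount, which is consistent with the approximation results cited above. For fixed $L$ and unary quantities the problem is solvable in polynomial time.

Two questions remain. Our reduction uses polynomially many seasons, and we do not know whether EXP-hardness persists for $P=1$, that is, for identically distributed demands. We also do not know whether it is EXP-hard to compare the optimal cost with a given rational number.

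## A Proofs of Section 2

**Proof of Prop. 1.** The *position* is the stock plus all outstanding orders. Call a policy *modest* if no positive order raises the position above $(L+1)M$.

Any policy can be made modest by postponing units until this cap permits them. If some units remain postponed after ordering in period $t$, the position is at least $(L+1)M$. The stock in period $t+L$ is then at least $M$, so all demand in that period is met. If none remain postponed, both policies have received the same total by period $t+L$.

By induction, both policies make the same sales, and the modest one holds no more stock. It is strictly cheaper if it postpones anything. So we may restrict attention to modest policies. They form a finite discounted Markov decision process with exponentially many states and actions, whose optimal actions linear programming finds in exponential time [14]. ∎

**Lemma 9.** *Let $L=1$, let $V^*(x)$ be the optimal cost from stock $x$ in season 1, and let $\mathcal T=\mathcal T_{\mu_1}\cdots\mathcal T_{\mu_P}$. For every $V\ge0$, the functions $\mathcal T^nV$ converge pointwise to $V^*$.*

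*Proof.* The number $\mathcal T^nV(x)$ is the optimal cost of $nP$ periods with terminal cost $V$. An optimal modest policy keeps the stock bounded, so $\mathcal T^nV(x)\le V^*(x)+O(\gamma^{nP})$.

Conversely, $\mathcal T^nV\ge\mathcal T^n0$. The value $\mathcal T^n0(x)$ is attained by a modest policy, which can be continued forever at additional cost $O(\gamma^{nP})$. Hence $\mathcal T^nV(x)\ge V^*(x)-O(\gamma^{nP})$. ∎

## B Proofs of Section 3

**Proof of Prop. 2.** We interpret each circuit within the size bound as a modest policy, by capping its output. A modest first order $q$ is optimal if and only if there is a circuit $\sigma$ such that, for all modest first orders $q'$ and all circuits $\sigma'$, the policy "$q$, then $\sigma$" costs no more than "$q'$, then $\sigma'$". These quantifiers can be evaluated in polynomial space, so it remains to compare two such policies.

Let $Z$ bound the undiscounted cost of one period. Simulate a policy, and stop after each period with probability $1-\gamma$. Accept with probability $\zeta/Z$, where $\zeta$ is the undiscounted cost of the last period. The acceptance probability is $(1-\gamma)/Z$ times the cost of the policy. Rational probabilities are generated by rejection sampling.

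Now toss a fair coin. On heads, run this test for the second policy. On tails, run it for the first policy and negate the answer. The resulting machine uses polynomial space and halts almost surely. It accepts with probability at least $1/2$ exactly if the first policy costs no more than the second. Languages defined by this acceptance condition are in PSPACE [15]; see also [5]. ∎

**Proof of Cor. 3.** If $V$ is convex and non-decreasing, then
$$U(y)=\mathbb E\bigl[h(y-D)^++p(D-y)^++\gamma V((y-D)^+)\bigr]$$
is convex. Hence $x\mapsto\min_{y\ge x}U(y)$ is convex and non-decreasing. By value iteration from $0$, the optimal cost functions for $L=0$ have these two properties. So in each season it is optimal to order up to a minimiser of $U$, which is at most $M$. These $P$ numbers give a polynomial-size circuit, and Prop. 2 applies. ∎

## C Proofs of Section 4

Until the last paragraph of C.5, we have $L=1$ and $h+p=1$.

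### C.1 Three Kinds of Periods

**Lemma 10.** *Let $v=\Delta V$ be non-decreasing with exactly $r<\infty$ negative values, and let $v'=\Delta\mathcal T_\nu V$.*

*(i) If $r=0$, then $v'(x)=-p+\sum_{d\le x}\nu(d)\bigl(1+\gamma v(x-d)\bigr)$. In particular, $v'$ is non-decreasing.*

*(ii) If $\nu(0)=1$, then $v'(x)=h+\gamma\,v(x)^+$.*

*(iii) Let $\nu(0)=p$ and $\nu(H)=h$. Let $m_0\le m_1\le\cdots$ be the smallest of the numbers $\varphi(v(y))$, $y\in\mathbb N$, counted with multiplicity. Then*
$$v'(x)=\begin{cases}\gamma\,m_x&\text{if }x<H,\\ h+\gamma\bigl(pv(x)+hv(x-H)\bigr)^+&\text{if }x\ge H.\end{cases}$$
*If moreover $v(r)>0$, $1\le x<H$ and $m_{x-1}<m_x$, then the unique optimal order at stock $x$ is*
$$r-|\{y<r:\varphi(v(y))\le m_{x-1}\}|.$$

*Proof.* (i) Since $V$ is non-decreasing, $q=0$ is optimal. An additional unit changes the cost by $h+\gamma v(x-d)$ if the demand $d$ is at most $x$, and by $-p$ otherwise.

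(ii) We have $\mathcal T_\nu V(x)=hx+\gamma\min_{y\ge x}V(y)$, and $V$ is convex.

(iii) For $x\le H$ we have
$$\mathcal T_\nu V(x)=hpH+\gamma\min_q\bigl(pV(x+q)+hV(q)\bigr).$$
If $q+x<r$, increasing $q$ strictly lowers the minimised expression. If $q>r$, decreasing $q$ does not raise it, and strictly lowers it when $v(r)>0$. For the remaining $q$, the expression equals
$$V(r)+\sum_{y=q}^{q+x-1}\varphi(v(y)).$$
This sum takes the $r-q$ smallest values of $\varphi(v(y))$ with $y<r$, and the $q+x-r$ smallest with $y\ge r$. Its minimum over $q$ is thus $m_0+\dots+m_{x-1}$. If $m_{x-1}<m_x$, only the stated $q$ attains it.

For $x\ge H$ no demand is lost, and
$$\mathcal T_\nu V(x)=h(x-hH)+\gamma\min_{y\ge x}\bigl(pV(y)+hV(y-H)\bigr).$$
The minimised function is convex, which gives the second formula. ∎

### C.2 Proof of Prop. 5

**Pad.** Let $b$ be the padded list, and let $H=W+d$. We use three periods.

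1. The demand is $d$ with probability $p$, and $H$ otherwise. By Lemma 10(i), the marginal cost becomes $-p$ for $x<d$ and $\gamma p\,b_x/u$ for $d\le x<H$.
2. The demand is $0$. By Lemma 10(ii), the marginal cost becomes $h+\gamma^2p\,b_x/u$ for all $x<H$.
3. The demand is $0$ with probability $p/(1+\gamma h)$, and $H$ otherwise. By Lemma 10(i), the marginal cost becomes $\gamma^3p^2b_x/((1+\gamma h)u)$ for $x<H$.

Each step keeps the marginal costs non-decreasing. So $b$ is displayed at scale $(1+\gamma h)u/(\gamma^3p^2)$.

**Fold and Reflect.** We treat both at once. For Fold, take the single shift $s_1=0$ and $W'=W$. For Reflect, take $\theta=R$. Put
$$d=\max_js_j,\qquad b_x=\sum_jw_ja_{x+s_j}\quad(x<W'),\qquad \sigma=\frac{p}{1+\gamma\theta/u}.$$

In the first period, the demand is $d-s_j$ with probability $\sigma w_j$, and $d+W'$ with probability $1-\sigma$. By Lemma 10(i), the new marginal costs $v$ are non-decreasing and at least $h$ from position $d+W'$ on. For $x<W'$ they satisfy
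$$v(d+x)=-p+\sigma+\frac{\sigma\gamma b_x}{u}=\frac{b_x-\theta}{u'},\qquad\text{where }u'=\frac{u+\gamma\theta}{\gamma p}\ge u.$$

We claim that the positions $d,\dots,d+W'-1$ give the $W'$ smallest values of $\varphi(v(y))$. Their values are at most $R/u\le hp$, whereas later positions give at least $hp$. Earlier positions exist only for Reflect. In that case $v\le0$ up to position $d+W'-1$, so by monotonicity the earlier positions give values at least as large. This proves the claim.

In the second period, the demand is $0$ with probability $p$ and $W'$ with probability $h$. By Lemma 10(iii), the first $W'$ marginal costs become the sorted numbers $\gamma\varphi(b_x-\theta)/u'$. They are below $h$, and the later ones are non-decreasing and at least $h$. So the whole sequence is non-decreasing.

For Fold, the new scale is $u'/\gamma$. For Reflect, we have $\varphi(b_x-R)=h(R-b_x)$, and the new scale is $u'/(\gamma h)$. Since $\theta\le R\le u$, all three scales lie between $u$ and $Cu$. ∎

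### C.3 Proof of Prop. 6

By a *plain reflection* we mean Reflect with the single shift $0$ and $W'=W$.

**Filter.** We may assume $w:=\sum_jw_j\ge1$, by adding a term whose shift reads only zeros. Pad prepends zeros. A plain reflection, Pad and another plain reflection append copies of $R$. In this way we obtain $\bar a$ on an interval that contains all required arguments.

Let $b_x=\sum_jw_j\bar a(x-d_j)$. Reflect with weights $w_j/w$, and rescale by $w$. This gives the numbers $wR-b_x$ in reverse order. As $b_x+\kappa\ge0$, they are bounded by $wR+\kappa$. A plain reflection with this bound gives $b_x+\kappa$. The number of operations is constant, and the loss depends only on $w$.

**Staircase.** Split $I$ into $O(\log W)$ progressions whose lengths are powers of two, and treat them in turn. So let $I=\{e+jm:0\le j<2^\ell\}$. For $k\le\ell$ and $x\in\mathbb Z$, define
$$n_k(x)=\kappa\,|\{j<2^k:e+jm\le x\}|,$$
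$$X_k(x)=\bar a(x)+n_k(x-2W),\qquad Y_k(x)=n_k(x)+\bar a(x-2W).$$
Both $X_k$ and $Y_k$ equal $0$ for $x<0$, and $R+2^k\kappa$ for $x\ge3W$. So each is the extension of its restriction to $[0,3W)$, taken with bound $R+2^k\kappa$.

We obtain $X_0$ from $a$ by appending copies of $R$ and then copies of $R+\kappa$. For $k<\ell$, let $\delta=2^km<W$, so that $n_{k+1}(x)=n_k(x)+n_k(x-\delta)$. For $x\in[0,3W)$ we have
$$Y_{k+1}(x)=X_k(x-2W)+X_k(x+2W)+X_k(x+2W-\delta)-2R,$$
$$X_{k+1}(x)=Y_{k+1}(x-2W)+Y_{k+1}(x+2W)-2^{k+1}\kappa.$$
Finally, for $x\in[0,W)$,
$$a_x+n_\ell(x)=X_\ell(x)+X_\ell(x+2W)-R.$$
Each of these steps is a filter of total weight at most $3$. Hence the loss depends on neither $\kappa$ nor $R$.

**Merge.** Let $A$ and $B$ have length $n$, and put
$$\Gamma=\frac{E}{h^2}+\frac{E+1}{hp}+\frac1{p^2}.$$
Extend $a$ using the bound $E+h^2\Gamma\ge2E$. We take three steps.

1. Apply the filter $x\mapsto(\bar a(x+n)-E)/h^2+\bar a(x-n)/p^2$ on $[0,2n)$. The result is $B/h^2$ followed by $\Gamma+A/p^2$.
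2. Fold at $E/h^2$. The result is $(E-B)/h$ in reverse order, followed by $(E+1)/h+(1+A)/p$.
3. Fold at $\theta=(E+1)/h$. After subtracting $\theta$, the entries are the $n$ negative numbers $-(1+B_x)/h$ and the $n$ positive numbers $(1+A_x)/p$. The function $\varphi$ maps them to $1+B_x$ and $1+A_x$. ∎

### C.4 Proof of Prop. 7

**(a)** Extend the carrying list with bound $KW$. Then $\bar a=r+f$, where $r(x)=K\min(x^+,W)$. A filter produces
$$\sum_jw_jr(x-d_j)+\sum_jw_jf(x-d_j).$$
Choose an integer $K'$ that exceeds both the bound on the new table and $K\sum_jw_j+\max g-\min g$. It remains to add the known sequence
$$e(x)=K'x+g(x)-\sum_jw_jr(x-d_j).$$
Its increments $e(x)-e(x-1)$ are non-negative, and they form a pattern of polynomial size. So we can add $e-e(0)$ with one staircase for each interval and residue class of this pattern. A filter adds the constant $e(0)$.

**(b)** Let $f_0(x)=f(x)$ and $f_1(x)=f(x+W/2)$ for $x<W/2$. Apply Merge with $E=KW/2$, $A_x=Kx+f_0(x)$ and $B_x=Kx+f_1(x)$. Since $K>\beta$, the result is $x\mapsto1+K\lfloor x/2\rfloor+f'(x)$, where
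$$f'(2x)=\min(f_0(x),f_1(x)),\qquad f'(2x+1)=\max(f_0(x),f_1(x)).$$
Subtract $1$ and add the staircase $K\lceil x/2\rceil$. The list now carries $f'$. Call this a *sorting step*.

We can also interleave the two halves of a table without sorting them. Use (a) to add $\beta$ to the upper half, perform a sorting step, and use (a) to subtract $\beta$ at the odd positions. This perfect shuffle rotates every $n$-bit index one place to the left, and it increases the slope by only $O(\beta+1)$.

Applying $n-1$ shuffles to $f'$ rotates every index one place to the right. The entry $f'(2x)$ thus moves to position $x$. Truncating to the lower half completes the routine. ∎

### C.5 Proof of Thm. 4

Membership in EXP is Prop. 1. For hardness, take a countdown game. We may assume that $c_0\ge1$ and that all labels are at most $c_0$.

**The update.** Add two states $z$ and $s^*$, and number all states $0,\dots,Q-1$. Identify the configuration $(s,c)$, for $c\le c_0$, with the index $x=Qc+s$. Put $W=Q(c_0+1)$. For a table $F$ on $[0,W)$ with bound $1$, each of the following *actions* defines a value at $x=Qc+s$:

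| Action | Value |
|---|---|
| stop | $[\,c\ne0\text{ or }s\notin S\,]$ |
| move $(s',k)$ | $[\,s\ne s'\text{ or }c<k\,]$ plus the average of $F(x-Qk-s'+r)$ over all $r$ with $s'\xrightarrow{k}r$ |
| decay | $[\,s\ne z\text{ or }c=0\,]+F(x-Q)/(2Q)$ |
| play | $[\,s\ne s^*\,]+F(x-s^*+s_0)$ |
| compare | $[\,s\ne s^*\,]+F(x-s^*+z)$ |

There is one move for each $s'\in S$ and each label $k$ leaving $s'$. We number $s^*$ last, so all shifts lie in $[0,W)$.

Let $\Psi F$ be the pointwise minimum over all actions. Because of *stop*, its values lie between $0$ and $1$. The map $\Psi$ is non-expansive in the maximum norm. So for each $0<\rho<1$ the map $\rho\Psi$ has a unique fixed point $F^*$.

**Claim.** *Let $s\in S$. If Player 1 wins from $(s,c)$, then $F^*(s,c)=0$. Otherwise $F^*(s,c)\ge\rho(\rho/Q)^c$. Moreover, $F^*(z,c)=\rho(\rho/(2Q))^c$.*

We use induction on $c$. An action whose bracket equals $1$ is no better than *stop*. For $c=0$ this gives $F^*(s,0)=0$ and $F^*(z,0)=\rho$.

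Let $c>0$. Then $F^*(s,c)/\rho$ is the minimum of $1$ and the averages of $F^*(r,c-k)$, one for each legal label $k$. If Player 1 wins, one of these averages is $0$. Otherwise each average has fewer than $Q$ terms, one of which is at least $\rho(\rho/Q)^{c-1}$. So each average is at least $(\rho/Q)^c$. Finally, $F^*(z,c)=\rho F^*(z,c-1)/(2Q)$. This proves the claim.

Since $c_0\ge1$, it follows that
$$F^*(s_0,c_0)<F^*(z,c_0)\ \text{ if Player 1 wins,}\qquad F^*(s_0,c_0)>F^*(z,c_0)\ \text{ otherwise.}\tag{1}$$

**A routine for the update.** Repeat *stop* until the number $J$ of actions is a power of two. Give *play* the number $0$ and *compare* the number $J/2$. Let $N$ be the least power of two with $N\ge2W$.

Start with the list $2x+F(x)$. One application of Prop. 7(a) produces a table $G$ of length $JN$ in which $G(jN+x)$ is the value of action $j$ at $x$, for all $x<W$. Indeed, the brackets form a pattern with period $Q$, and the copies of $F$ used by action $j$ are supported in $[jN,(j+1)N)$.

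Apply Prop. 7(b) $\log_2J$ times, and truncate to length $W$. We obtain the list $K_1x+\Psi F(x)$ for a known $K_1$.

**Restoring slope and scale.** We append two steps, with parameters $\Lambda$ and $0<w\le1$.

1. Add the staircase $(2\Lambda-K_1)x$. This gives the list $a_x=2\Lambda x+\Psi F(x)$.
2. Pad with $W$ zeros. Reflect with shifts $0$ and $W$, weights $1-w$ and $w$, and output length $W$. Then apply a plain reflection. This gives the list $wa$.

We choose the parameters in the following order.

- The loss of the whole routine depends on neither $\Lambda$ nor $w$. Let $\Lambda$ be an integer of polynomial length that is at least this loss, at least $K_1$, and at least $2$. Put $\rho=1/\Lambda$.
- The height is now determined, and it does not depend on $w$. Let $u_0=\text{height}/(hp)$ be the initial scale.
- The final scale $u_1$ does not depend on $w$ and satisfies $u_1\le\Lambda u_0$. Put $w=u_1/(\Lambda u_0)$.

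A function that displays $wa$ at scale $u_1$ displays $a/\Lambda$ at scale $u_0$. We have thus computed, in polynomial time, a program $\nu_1,\dots,\nu_P$ with the following property for every table $F$ with bound $1$:

> If $V$ displays $2x+F(x)$ at scale $u_0$, then $\mathcal T_{\nu_P}\cdots\mathcal T_{\nu_1}V$ displays $2x+\rho\Psi F(x)$ at scale $u_0$.

**The optimal cost.** Consider the system with seasons $\nu_P,\dots,\nu_1$, in this order. Choose any $V\ge0$ that displays $2x+F^*(x)$ at scale $u_0$. Since $F^*$ is a fixed point, every iterate of $V$ under the program displays the same list at the same scale. This property is preserved by pointwise limits. By Lemma 9, the optimal cost function $V^*$ has it too.

**The decisive period.** Let $\nu_k$ be the last period of the Merge that begins the first application of Prop. 7(b). Rotate the seasons so that $\nu_k$ comes first. The optimal cost from the second period on is then $\mathcal T_{\nu_{k-1}}\cdots\mathcal T_{\nu_1}V^*$.

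Put $n=JN/2$. By C.2 and step 3 of Merge, this function has exactly $n$ negative marginal costs, and the next one is positive. Lemma 10(iii) applies with $r=n$ and $H=2n$. Up to a common positive factor, the $2n$ smallest values of $\varphi$ are the numbers
$$1+B_x=1+Kx+G(n+x)\qquad\text{and}\qquad1+A_x=1+Kx+G(x)\qquad(x<n).$$
The former come from the negative marginal costs, the latter from the positive ones. Here $G$ is computed from $F^*$, and the slope $K$ exceeds its bound.

Let $i=Qc_0+s^*$. The actions *play* and *compare* give
$$G(i)=F^*(s_0,c_0),\qquad G(n+i)=F^*(z,c_0).$$
By (1) these numbers differ. So the $2i+1$ smallest values are uniquely determined: they are the $2i$ values with $x<i$, together with the smaller of $1+A_i$ and $1+B_i$. By Lemma 10(iii), the unique optimal order at initial stock $2i+1$ is
$$n-i-[\,B_i<A_i\,].$$
By (1), this equals $q:=n-i$ if Player 1 wins, and $q-1$ otherwise. This proves the theorem for $L=1$.

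**Longer lead times.** Given $L$, $h$, $p$ and $\gamma$, carry out the construction for lead time $1$ with holding rate $h(1+\gamma+\dots+\gamma^{L-1})$, penalty $p$ and discount factor $\gamma^L$. Then insert $L-1$ periods of zero demand after each season.

An order placed in an inserted period can be deferred to the next original period. It still arrives in time for the first demand it could have served, and holding costs only decrease. So we may assume that orders are placed in original periods only. Each such order arrives exactly at the next original period, and leftover stock is held for $L$ periods. The two systems therefore have the same costs and the same optimal first order. ∎
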